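\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\oo}{\infty}
\newcommand{\ot}{\otimes}
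\newcommand{\eps}{\epsilon}
\newcommand{\nm}[1]{\ulcorner #1\urcorner}

\title{Secondary traces and lax squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the secondary trace formula of Ben-Zvi and Nadler. This formula identifies the two iterated traces of a laxly commuting pair of right dualizable endomorphisms of a 2-dualizable object in a symmetric monoidal $(\oo,2)$-category. We show that it is an instance of the fact that symmetric monoidal functors preserve traces. The proof rests on one computation, the trace of a single lax square, which is read once vertically and once horizontally.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We prove the secondary trace formula \cite[Theorem 1.2]{BN1}, in its original generality, by applying a symmetric monoidal functor to a trace. We first recall the earlier proofs, then state the theorem and outline the argument.

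For smooth and proper dg categories the formula is Polishchuk's Lefschetz reciprocity \cite{Po}, which extends a theorem of Lunts \cite{Lu}. We know of two detailed proofs in a general setting. Ben-Zvi and Nadler \cite{BN1}, guided by the cobordism hypothesis \cite{L2}, pass through the nine critical events of a Morse function on a marked torus in different orders, keeping track of the Serre equivalence at each stage. Campbell and Ponto \cite{CP} work in a bicategory. They introduce a structure called an umbra, deduce the formula from its axioms, and then verify those axioms for 2-dualizable objects. The exchange of iterated traces has recently been applied to Deligne--Lusztig theory in \cite{GRV}.

The proof below uses no decomposition of the torus, no Serre equivalence and no new axioms. The adjoints supplied by 2-dualizability need only exist: we never compute with them, and we never write out the duality of a trace with its dual. We quote only basic properties of dualizable objects and the fact that lax squares can be pasted in two directions. Every statement about traces that we use is proved here.

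\subsection{Exchanging iterated traces}

Let $\cA$ be a symmetric monoidal $(\oo,2)$-category with unit $1$, and set $\Omega\cA=\End_\cA(1)$. An endomorphism $\Phi$ of a dualizable object $A$ has a trace $\Tr(\Phi)=\Tr_A(\Phi)\in\Omega\cA$. Suppose that $\Phi_0,\Phi_1$ are endomorphisms of dualizable objects $A_0,A_1$, that $\Psi:A_0\to A_1$ has a right adjoint $\Psi^r$, and that $\alpha:\Psi\Phi_0\to\Phi_1\Psi$ is a 2-morphism. The unit $\eta$, the counit $\eps$ and the cyclic symmetry $m$ of the trace give the {\em trace map}
\begin{equation}\label{phi}
\varphi(\Psi,\alpha):\Tr(\Phi_0)\xrightarrow{\eta}\Tr(\Psi^r\Psi\Phi_0)
\xrightarrow{\alpha}\Tr(\Psi^r\Phi_1\Psi)
\xrightarrow{m}\Tr(\Phi_1\Psi\Psi^r)\xrightarrow{\eps}\Tr(\Phi_1).
\end{equation}
The same data give the {\em mate} of $\alpha$,
\begin{equation}\label{mate}
\beta:\Phi_0\Psi^r\xrightarrow{\eta}\Psi^r\Psi\Phi_0\Psi^r
\xrightarrow{\alpha}\Psi^r\Phi_1\Psi\Psi^r\xrightarrow{\eps}\Psi^r\Phi_1 .
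\end{equation}

\begin{thm}[Secondary Trace Formula \cite{BN1}]\label{main}
Let $A\in\cA$ be 2-dualizable, and let $\Phi_a,\Phi_b:A\to A$ be right dualizable. Let $\alpha_{a,b}:\Phi_a\Phi_b\to\Phi_b\Phi_a$ be any 2-morphism, and let $\alpha_{b,a^r}:\Phi_b\Phi_a^r\to\Phi_a^r\Phi_b$ be its mate.

Then $\Tr(\Phi_b)$ and $\Tr(\Phi_a^r)$ are dualizable in $\Omega\cA$, and in the space $\Omega\Omega\cA$ there is a canonical equivalence
$$
\Tr_{\Tr(\Phi_b)}(\varphi(\Phi_a,\alpha_{a,b}))\simeq
\Tr_{\Tr(\Phi_a^r)}(\varphi(\Phi_b,\alpha_{b,a^r})).
$$
\end{thm}

Here is the argument in outline. The pairs $(A,\Phi)$ are the objects, and the pairs $(\Psi,\alpha)$ the morphisms, of a symmetric monoidal $(\oo,1)$-category $\cE$. Traces and trace maps form a symmetric monoidal functor $T:\cE\to\Omega\cA$. The hypotheses make $x=(A,\Phi_a^r)$ a dualizable object of $\cE$, with an endomorphism $f=(\Phi_b,\alpha_{b,a^r})$. The right hand side of the formula is the trace of $T(f)$. The main observation is that the trace of $f$ {\em inside $\cE$} is the other trace map:
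$$
\Tr_x(f)\simeq\bigl(\Tr(\Phi_b),\ \varphi(\Phi_a,\alpha_{a,b})\bigr).
$$
Its image under $T$ is the left hand side, and $T$ preserves traces.

\subsection{Sources}

The method of proving Lefschetz formulas by applying a symmetric monoidal functor to a trace is due to Dold and Puppe \cite{DP}. Cisinski and Tabuada \cite{CT} obtained Lunts's theorem, in which one endomorphism is the identity, in this way. The closest ancestor of our argument is Polishchuk's proof for dg categories: in our language, his pairing and Casimir element \cite[Section 2.3]{Po} are the images under $T$ of a duality in $\cE$.

The functor $T$ was proposed in \cite{BN2} and constructed by Hoyois, Scherotzke and Sibilla \cite{HSS}, building on \cite{TV,JFS}. Our short construction follows theirs and the treatment in \cite{CCRY}. Proposition~\ref{square}(1) is also known \cite{JFS,HSS,KP}, and the last step in the proof of Proposition~\ref{square}(2) is the invariance of trace under mates of Ponto and Shulman \cite[7.6]{PS}. What we add is the identification of $\Tr_x(f)$ above and the resulting deduction of Theorem~\ref{main}, which we have not found in the literature.

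\section{Traces}

Throughout, $\cC$ denotes a symmetric monoidal $(\oo,1)$-category, $\sigma$ the symmetry, and $\Omega\cC$ the space of endomorphisms of the unit. We write $\cU$ for the $(\oo,1)$-category underlying $\cA$. Juxtaposition denotes composition of 1-morphisms and whiskering, while $\circ$ denotes composition of 2-morphisms. We suppress associativity, unit and interchange equivalences.

\subsection{Dualizability}

\subsubsection{Dualizable objects}

We use two standard facts \cite[Section 4.6.1]{L1}.
\begin{itemize}
\item[(D1)] A morphism $\ev_x:x^\vee\ot x\to1$ in $\cC$ is the evaluation of a duality if and only if, for all objects $p,q$, the map
$$
\Map(p,q\ot x^\vee)\to\Map(p\ot x,q),\qquad
g\mapsto g^\flat=(\id_q\ot\ev_x)(g\ot\id_x)
$$
is an equivalence. For dualizable $x$, the pairs $(x^\vee,\ev_x)$ form a contractible space.
\item[(D2)] An object in a limit of symmetric monoidal $(\oo,1)$-categories is dualizable if and only if its image in each term is dualizable.
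\end{itemize}
For dualizable $x$, the {\em name} of $f:x\to y$ is the morphism $\nm f:1\to y\ot x^\vee$ determined by $\nm f^\flat\simeq f$. Thus $\coev_x=\nm{\id_x}$ and $\nm f\simeq(f\ot\id)\coev_x$.

An object $A\in\cA$ is dualizable if it is so in $\cU$. In that case $g\mapsto g^\flat$ is an equivalence of $(\oo,1)$-categories $\Hom(X,Y\ot A^\vee)\to\Hom(X\ot A,Y)$, with inverse $h\mapsto(h\ot\id)(\id\ot\coev_A)$.

A morphism $P:A\to B$ of dualizable objects therefore has a {\em transpose} $P^\vee:B^\vee\to A^\vee$, determined functorially in $P$ by a {\em sliding equivalence}
$$
s_P:\ev_B(\id\ot P)\xrightarrow{\sim}\ev_A(P^\vee\ot\id).
$$
By uniqueness, $\id^\vee\simeq\id$ with $s_{\id}$ the identity, and $(PQ)^\vee\simeq Q^\vee P^\vee$ with $s_{PQ}$ given by $s_P$ followed by $s_Q$. For $g:X\to Y\ot B^\vee$ and $Q:Y\to Y'$, the equivalence $s_P$ gives
\begin{equation}\label{slide}
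((Q\ot P^\vee)g)^\flat\simeq Q\,g^\flat(\id_X\ot P).
\end{equation}
When $g$ is the name of $F:B\to Y$, this reads
\begin{equation}\label{names}
(Q\ot P^\vee)\nm F\simeq\nm{QFP}.
\end{equation}

\subsubsection{Dualizable morphisms}

A morphism $\Psi$ of $\cA$ is {\em right dualizable} if it has a right adjoint $\Psi^r$, with unit $\eta:\id\to\Psi^r\Psi$ and counit $\eps:\Psi\Psi^r\to\id$. Such morphisms include the equivalences and are closed under composition and tensor product. The triangle identities give inverse equivalences between spaces of 2-morphisms
\begin{equation}\label{adj}
\Map(F\Psi^r,G)\simeq\Map(F,G\Psi),\qquad
\theta\mapsto\theta\Psi\circ F\eta,\qquad
\alpha\mapsto G\eps\circ\alpha\Psi^r .
\end{equation}

\subsubsection{2-dualizable objects}

A dualizable object $A$ is {\em 2-dualizable} if $\ev_A$ has a left adjoint and a right adjoint. We use this hypothesis only in the following form.

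\begin{lemma}\label{evcoev}
If $A$ is 2-dualizable, then $\ev_A$ and $\coev_A$ are right dualizable.
\end{lemma}

\begin{proof}
For $\ev_A$ this is assumed. Transposition reverses the composition of 1-morphisms and preserves the direction of 2-morphisms, so it takes an adjunction $L\dashv\ev_A$ to an adjunction $\ev_A^\vee\dashv L^\vee$. Under $(A^\vee\ot A)^\vee\simeq A\ot A^\vee$, the transpose $\ev_A^\vee$ is $\coev_A$.
\end{proof}

\subsection{Primary traces}

\begin{defn}
Let $x\in\cC$ be dualizable, and set $\ev'_x=\ev_x\,\sigma:x\ot x^\vee\to1$. The {\em trace} of $f:x\to x$ is $\Tr_x(f)=\ev'_x\nm f\in\Omega\cC$.
\end{defn}

Passing to $\cC^{op}$ exchanges evaluation and coevaluation, and so leaves the composite $\Tr_x(f)\simeq\ev'_x(f\ot\id)\coev_x$ unchanged.

\subsubsection{Naturality}

Let $E(\cC)$ be the space of pairs $(x,f)$ consisting of a dualizable object and an endomorphism.

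\begin{lemma}\label{natural}
The map $\Tr:E(\cC)\to\Omega\cC$ is natural for symmetric monoidal functors, and both $E$ and $\Omega$ preserve limits. Moreover, $\Tr$ is a map of commutative monoids under $\ot$, naturally in $\cC$.
\end{lemma}

\begin{proof}
By (D1), we may identify $E(\cC)$ with the space of pairs $(x,f)$ equipped with an evaluation and a name. Symmetric monoidal functors act on these data and commute with forming $\ev'_x\nm f$. This gives naturality. The functor $\Omega$ preserves limits since mapping spaces do, and $E$ preserves them by (D2).

Every $\cC$ is canonically a commutative monoid in symmetric monoidal $(\oo,1)$-categories, with multiplication $\ot:\cC\times\cC\to\cC$. A natural transformation of product-preserving functors takes this monoid to a map of commutative monoids.
\end{proof}

\subsubsection{Cyclic symmetry}

\begin{defn}
Let $P:A\to B$ and $F:B\to A$ be morphisms of dualizable objects of $\cA$. The {\em cyclic symmetry} is
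$$
m(P,F):\Tr(PF)\simeq\ev'_B(P\ot\id)\nm F\xrightarrow{s_P}
\ev'_A(\id\ot P^\vee)\nm F\simeq\Tr(FP),
$$
where the outer equivalences come from \eqref{names}.
\end{defn}

This is the cyclic symmetry of \cite{BN1}, and the arrow $m$ in \eqref{phi} is $m(\Psi^r,\Phi_1\Psi)$. By construction $m(P,F)$ is natural for 2-morphisms in both variables. The descriptions of $s_{\id}$ and $s_{PQ}$ give
\begin{equation}\label{cyclic}
m(\id,F)\simeq\id,\qquad m(PQ,F)\simeq m(Q,FP)\circ m(P,QF).
\end{equation}

\section{Tracing squares}

We show that the trace map \eqref{phi} is itself a trace, in two ways. The first produces the functor $T$, and the second computes traces in its source.

\subsection{Organization of squares}

A {\em square} in $\cA$ is a diagram
$$
\xymatrix{
X_0\ar[r]^-{P}\ar[d]_-{f_0}&X_1\ar[d]^-{f_1}\\
Y_0\ar[r]_-{Q}\ar@{=>}[ur]^-{\theta}&Y_1
}
$$
in which the {\em filler} $\theta:Qf_0\to f_1P$ is any 2-morphism. Let $\Sq_{k,l}$ be the space of grids of squares with $k$ columns and $l$ rows, that is, of functors from the Gray product $[k]\ot[l]$ to $\cA$. We use the following foundational fact; see \cite{JFS} or \cite{H}.
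\begin{itemize}
\item[(S)] The bisimplicial space $\Sq_{\bullet,\bullet}$ is a complete Segal space in each variable, with composition given by pasting.
\end{itemize}
The construction preserves products in $\cA$. Hence we obtain symmetric monoidal $(\oo,1)$-categories
$$
\cV_k=\Sq_{k,\bullet},\qquad \cV=\cV_1,\qquad \cH=\Sq_{\bullet,1},
$$
with $\cV_0=\cU$ and $\cV_k\simeq\cV\times_\cU\dots\times_\cU\cV$.

Concretely, the objects of both $\cV$ and $\cH$ are the 1-morphisms of $\cA$. Their morphisms are squares, pasted vertically in $\cV$ and horizontally in $\cH$. In either category, a morphism from $P:X_0\to X_1$ to $Q:Y_0\to Y_1$ is a triple $(f_0,f_1,\theta)$ with {\em ends} $f_i:X_i\to Y_i$ and filler
$$
\theta:Qf_0\to f_1P\quad\text{in }\cV,\qquad\qquad
\theta:f_1P\to Qf_0\quad\text{in }\cH .
$$
Reversing the 2-morphisms of $\cA$ thus exchanges $\cV$ and $\cH$. A square with identity ends is just a 2-morphism, so the fibers of $\cH\to\cU\times\cU$ and $\cV\to\cU\times\cU$ over $(1,1)$ are $\Omega\cA$ and $(\Omega\cA)^{op}$ respectively.

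\subsection{The trace of a square}

Fix dualizable objects $A_0,A_1$ together with their evaluations.

\begin{prop}\label{square}
Let $\Psi:A_0\to A_1$ be right dualizable, let $\Phi_i$ be an endomorphism of $A_i$, and let $\alpha:\Psi\Phi_0\to\Phi_1\Psi$ have mate $\beta:\Phi_0\Psi^r\to\Psi^r\Phi_1$.
\begin{enumerate}
\item The object $\Psi\in\cV$ is dualizable, and
$$
\Tr_\Psi(\Phi_0,\Phi_1,\alpha)\simeq\bigl(\Tr(\Phi_0),\Tr(\Phi_1),\varphi(\Psi,\alpha)\bigr).
$$
\item The object $\Psi^r\in\cH$ is dualizable, and
$$
\Tr_{\Psi^r}(\Phi_1,\Phi_0,\beta)\simeq\bigl(\Tr(\Phi_1),\Tr(\Phi_0),\varphi(\Psi,\alpha)\bigr).
$$
\end{enumerate}
In each case we may take an evaluation with ends $\ev_{A_i}$ and a name with ends $\nm{\Phi_i}$, and the displayed equivalence is then the identity on ends.
\end{prop}

\begin{proof}
(1) Set $\Psi^*=(\Psi^r)^\vee:A_0^\vee\to A_1^\vee$. Let $e:\Psi^*\ot\Psi\to\id_1$ be the morphism $(\ev_{A_0},\ev_{A_1},\kappa)$ of $\cV$ with filler
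$$
\kappa:\ev_{A_0}\xrightarrow{\eta}\ev_{A_0}(\id\ot\Psi^r\Psi)
\xrightarrow{s_{\Psi^r}}\ev_{A_1}(\Psi^*\ot\Psi).
$$
We check that $e$ satisfies (D1). For a morphism $g=(g_0,g_1,\theta):P\to Q\ot\Psi^*$, the morphism $g^\flat:P\ot\Psi\to Q$ is the pasting
$$
\xymatrix@C=6pc{
X_0\ot A_0\ar[r]^-{P\ot\Psi}\ar[d]_-{g_0\ot\id}&X_1\ot A_1\ar[d]^-{g_1\ot\id}\\
Y_0\ot A_0^\vee\ot A_0\ar[r]^-{Q\ot\Psi^*\ot\Psi}\ar[d]_-{\id\ot\ev_{A_0}}
&Y_1\ot A_1^\vee\ot A_1\ar[d]^-{\id\ot\ev_{A_1}}\\
Y_0\ar[r]^-{Q}&Y_1
}
$$
of squares with fillers $\theta\ot\Psi$ and $Q\ot\kappa$. Its ends are $g_0^\flat$ and $g_1^\flat$. Using \eqref{slide}, regard $\theta^\flat$ as a 2-morphism
$$
\theta^\flat:Q\,g_0^\flat(\id\ot\Psi^r)\to g_1^\flat(P\ot\id).
$$
The sliding equivalence used here is the one that appears in $\kappa$. So the filler of $g^\flat$, which applies $\kappa$ and then $\theta$, is
$$
Q\,g_0^\flat\xrightarrow{\eta}Q\,g_0^\flat(\id\ot\Psi^r\Psi)
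\xrightarrow{\theta^\flat}g_1^\flat(P\ot\Psi).
$$
This is the image of $\theta^\flat$ under \eqref{adj} for the morphism $\id\ot\Psi$. Thus $g\mapsto g^\flat$ lies over the equivalence $(g_0,g_1)\mapsto(g_0^\flat,g_1^\flat)$, and on each fiber it is the composite of the equivalences $\theta\mapsto\theta^\flat$ and \eqref{adj}. It is therefore an equivalence, and $e$ is an evaluation.

Now take $P=\id_1$ and $Q=\Psi$. Inverting the map just described, we find that the name of $(\Phi_0,\Phi_1,\alpha)$ is $(\nm{\Phi_0},\nm{\Phi_1},\theta)$, where
$$
\theta^\flat=\Phi_1\eps\circ\alpha\Psi^r:\Psi\Phi_0\Psi^r\to\Phi_1 .
$$
The trace is the composite of this name with $e\sigma$. Its ends are $\Tr(\Phi_0)$ and $\Tr(\Phi_1)$, and its filler is
$$
\ev'_{A_0}\nm{\Phi_0}\xrightarrow{\eta}\ev'_{A_0}(\Psi^r\Psi\ot\id)\nm{\Phi_0}
\xrightarrow{s_{\Psi^r}}\ev'_{A_1}(\Psi\ot\Psi^*)\nm{\Phi_0}
\xrightarrow{\theta}\ev'_{A_1}\nm{\Phi_1}.
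$$
By \eqref{names} and the definition of $m$, this is
\begin{equation}\label{vertical}
\Tr(\Phi_0)\xrightarrow{\eta}\Tr(\Psi^r\Psi\Phi_0)
\xrightarrow{m(\Psi^r,\Psi\Phi_0)}\Tr(\Psi\Phi_0\Psi^r)
\xrightarrow{\Phi_1\eps\circ\alpha\Psi^r}\Tr(\Phi_1).
\end{equation}
Naturality of $m$ lets us apply $\alpha$ before $m$, which turns \eqref{vertical} into \eqref{phi}.

(2) Reverse the 2-morphisms of $\cA$. This exchanges $\cV$ with $\cH$ and makes $\Psi$ right adjoint to $\Psi^r$, with the roles of $\eta$ and $\eps$ exchanged. Part (1) then gives everything except the identification of the filler. By \eqref{vertical}, read back in $\cA$, that filler is
$$
\Tr(\Phi_0)\xrightarrow{\beta\Psi\circ\Phi_0\eta}\Tr(\Psi^r\Phi_1\Psi)
\xrightarrow{m(\Psi,\Psi^r\Phi_1)^{-1}}\Tr(\Psi\Psi^r\Phi_1)
\xrightarrow{\eps}\Tr(\Phi_1).
$$
By \eqref{mate} and a triangle identity, $\beta\Psi\circ\Phi_0\eta\simeq\Psi^r\alpha\circ\eta\Phi_0$. So the first arrow is the composite of the first two arrows of \eqref{phi}. By \eqref{cyclic} and naturality of $m$ with respect to $\eps$,
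\begin{align*}
\Tr(\Phi_1\eps)\circ m(\Psi^r,\Phi_1\Psi)\circ m(\Psi,\Psi^r\Phi_1)
&\simeq\Tr(\Phi_1\eps)\circ m(\Psi\Psi^r,\Phi_1)\\
&\simeq m(\id,\Phi_1)\circ\Tr(\eps\Phi_1)\simeq\Tr(\eps\Phi_1).
\end{align*}
So the remaining two arrows have the same composite as the last two arrows of \eqref{phi}.
\end{proof}

\subsection{The trace functor}

Let $\cL=\cH\times_{\cU\times\cU}\cU$ be the pullback along the diagonal. Its objects are pairs $(A,\Phi)$ with $\Phi:A\to A$. A morphism $(A_0,\Phi_0)\to(A_1,\Phi_1)$ is a square whose top and bottom edges are identified, that is, a pair $(\Psi,\alpha)$ with $\Psi:A_0\to A_1$ and $\alpha:\Psi\Phi_0\to\Phi_1\Psi$.

\begin{defn}
Let $\cE\subset\cL$ be the symmetric monoidal subcategory of objects $(A,\Phi)$ with $A$ dualizable and morphisms $(\Psi,\alpha)$ with $\Psi$ right dualizable.
\end{defn}

The unit of $\cE$ is $(1,\id_1)$. Its endomorphisms are pairs $(V,\gamma)$ of a right dualizable $V:1\to1$ and a 2-morphism $\gamma:V\to V$.

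\begin{prop}\label{functor}
There is a symmetric monoidal functor $T:\cE\to\Omega\cA$ such that
\begin{enumerate}
\item $T(A,\Phi)=\Tr(\Phi)$ and $T(\Psi,\alpha)\simeq\varphi(\Psi,\alpha)$;
\item for $(V,\gamma)\in\Omega\cE$, the object $V\in\Omega\cA$ is dualizable and $T(V,\gamma)\simeq\Tr_V(\gamma)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $N_k$ for the space of strings of $k$ composable morphisms. A point of $N_k\cL$ is a row of $k$ squares with its top and bottom identified. Read vertically, it is an object of $\cV_k$ with an endomorphism. If the point lies in $N_k\cE$, this object is dualizable by Proposition~\ref{square}(1) and (D2). Thus $N_k\cE$ is a union of components of $E(\cV_k)$. Likewise, a point of $\Omega\cV_k$ is a row of $k$ squares whose top and bottom are trivial, so $\Omega\cV_k\simeq N_k\Omega\cA$. By Lemma~\ref{natural}, the maps
$$
N_k\cE\subset E(\cV_k)\xrightarrow{\Tr}\Omega\cV_k\simeq N_k\Omega\cA
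$$
form a map of simplicial commutative monoids, that is, a symmetric monoidal functor $T$. Its value on objects is the trace, and its value on morphisms is given by Proposition~\ref{square}(1). This proves (1).

For (2), let $\cK\simeq(\Omega\cA)^{op}$ be the fiber of $\cV\to\cU\times\cU$ over $(1,1)$. The space $\Omega\cE$ is the fiber of $N_1\cE\to N_0\cE\times N_0\cE$ over the unit. Since $E$ and $\Omega$ preserve fibers, the effect of $T$ on this space is
$$
\Omega\cE\subset E(\cK)\xrightarrow{\Tr}\Omega\cK\simeq\Omega\Omega\cA .
$$
Thus $V$ is dualizable in $\cK$ and $T(V,\gamma)$ is the trace of $\gamma$ there. Dualizability and traces are unchanged on passing to the opposite category.
\end{proof}

\subsection{Proof of main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the object $x=(A,\Phi_a^r)$ of $\cE$. Since $\Phi_b$ is right dualizable, $f=(\Phi_b,\alpha_{b,a^r})$ is an endomorphism of $x$ in $\cE$.

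Apply Proposition~\ref{square}(2) with $\Psi=\Phi_a$, $\Phi_0=\Phi_1=\Phi_b$ and $\alpha=\alpha_{a,b}$, using the same evaluation for $A_0=A$ and $A_1=A$. The resulting evaluation in $\cH$ has both ends equal to $\ev_A$, and the resulting name has both ends equal to $\nm{\Phi_b}$. Both therefore lift to the pullback $\cL$. By (D1), the lifts are an evaluation for $x$ and a name for $f$. Hence $x$ is dualizable in $\cL$, and
\begin{equation}\label{key}
\Tr_x(f)\simeq\bigl(\Tr(\Phi_b),\ \varphi(\Phi_a,\alpha_{a,b})\bigr).
\end{equation}
The evaluation and coevaluation of $x$ lie over $\ev_A$ and $\coev_A$, so they belong to $\cE$ by Lemma~\ref{evcoev}. The mapping spaces of $\cE$ are unions of components of those of $\cL$. Thus $x$ is dualizable in $\cE$, and \eqref{key} holds there.

It follows that $\Tr(\Phi_a^r)=T(x)$ is dualizable, and so is $\Tr(\Phi_b)$ by Proposition~\ref{functor}(2). Finally,
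$$
\Tr_{\Tr(\Phi_b)}(\varphi(\Phi_a,\alpha_{a,b}))
\simeq T(\Tr_x(f))
\simeq\Tr_{T(x)}(T(f))
\simeq\Tr_{\Tr(\Phi_a^r)}(\varphi(\Phi_b,\alpha_{b,a^r})).
$$
The first equivalence is \eqref{key} with Proposition~\ref{functor}(2), the second is Lemma~\ref{natural} applied to $T$, and the third is Proposition~\ref{functor}(1).

Each step is a specified equivalence. The only choices made were of duals, names and adjunctions, which are unique up to contractible choice and preserved by symmetric monoidal functors. The resulting path in $\Omega\Omega\cA$ is therefore canonical and natural in $\cA$.
\end{proof}

\begin{remark}
The proof also identifies the dual of a trace. For $\Phi$ a right dualizable endomorphism of a 2-dualizable object $A$, the dual of $(A,\Phi^r)$ in $\cE$ is $(A^\vee,\Phi^\vee)$. Applying $T$ shows that $\Tr(\Phi^r)$ is dual to $\Tr(\Phi^\vee)\simeq\Tr(\Phi)$, which recovers \cite[Proposition 1.1]{BN1}.
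\end{remark}

\begin{remark}
Informally, the torus of \cite{BN1} can be found in this argument. The trace $\Tr_x(f)$ is a row of three squares: coevaluation, $f\ot\id$ and evaluation. The functor $T$ replaces each by a column of three, and the nine squares obtained play the role of the nine critical events. The comparison of the different orders of these events is replaced by the fact that a grid may be pasted by rows or by columns. We have not compared the path constructed here with the one constructed in \cite{BN1}.
\end{remark}

\end{document}
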